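\documentclass[preprint,a4paper,11pt,sort]{elsarticle}
\usepackage[top=20truemm,bottom=25truemm,left=20truemm,right=20truemm]{geometry}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cp}{\mathbin{\square}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\nm}[1]{\lVert #1 \rVert}
\newcommand{\side}[2]{V_{#1 \to #2}}

\begin{document}

\title{A short proof that the $n \times n$ toroidal grid has treewidth $2n-1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short, self-contained proof of the theorem of Gima, Morimoto, Okada, and Otachi (arXiv 2026)
that the $n \times n$ toroidal grid has treewidth $2n-1$ whenever $n \ge 5$.
In a narrower tree decomposition, the intersection of two adjacent bags would separate two rows.
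A double count determines this intersection, and its shape gives a contradiction.
The proof needs no isoperimetric inequality, no estimate on component sizes, and no bramble.
The same method shows that the $(n+1) \times n$ toroidal grid has treewidth $2n$ whenever $n \ge 4$,
which settles the case left open by Aidun, Dean, Morrison, Yu, and Yuan (DAM 2020).
\end{abstract}

\maketitle


\section{Introduction}
\label{sec:intro}

The \emph{$k \times n$ toroidal grid} $T_{k,n}$, where $k, n \ge 3$, is the Cartesian product $C_{k} \cp C_{n}$ of two cycles.
We abbreviate $T_{n,n}$ to $T_{n}$ and write $\tw(G)$ for the treewidth of a graph $G$.

The upper bound $\tw(T_{n}) \le 2n-1$ comes from the work of Ellis and Warren~\cite{EllisW08} on pathwidth.
In the other direction, a theorem of Wood~\cite{Wood13} on Cartesian products gives the lower bound $2n-5$,
which Kiyomi et al.~\cite{KiyomiOO16} raised to $2n-2$.
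Recently, Gima et al.~\cite{GimaMOO26} found the exact value.

\begin{theorem}[Gima et al.~\cite{GimaMOO26}]
\label{thm:square}
If $n \ge 5$, then $\tw(T_{n}) = 2n-1$.
\end{theorem}

Their proof combines sharp vertex-isoperimetric results for the infinite grid with a detailed case analysis.
Our main purpose is to derive Theorem~\ref{thm:square} by a short argument from the definition of treewidth.

The argument also applies beyond square grids.
Aidun et al.~\cite{AidunDMYY20} proved that $\tw(T_{k,n}) = 2n$ when $k \ge n+2$ and that $\tw(T_{n+1,n})$ is $2n-1$ or $2n$.
They noted that $\tw(T_{4,3}) = 5$ and found $\tw(T_{5,4}) = 8$ by computer.
The general value is listed as open in~\cite{GimaMOO26}, and we obtain it as a by-product.

\begin{theorem}
\label{thm:almost-square}
If $n \ge 4$, then $\tw(T_{n+1,n}) = 2n$.
\end{theorem}

\subsection{Treewidth and reduced tree decompositions}

A \emph{tree decomposition} of a graph $G = (V,E)$ consists of a tree $F$ and a \emph{bag} $X_{t} \subseteq V$ for each node $t$ of $F$,
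such that both ends of every edge of $G$ lie in a common bag and,
for every $v \in V$, the nodes whose bags contain $v$ form a nonempty subtree of $F$.
Its \emph{width} is $\max_{t} |X_{t}| - 1$, and $\tw(G)$ is the least possible width.

A tree decomposition is \emph{reduced} if $X_{s} \not\subseteq X_{t}$ for all adjacent nodes $s$ and $t$.
If $X_{s} \subseteq X_{t}$, we can contract the edge $st$ and keep the bag $X_{t}$.
Hence, every graph $G$ has a reduced tree decomposition of width $\tw(G)$.

\subsection{Overview of the proof}
\label{sec:overview}

Gima et al.~\cite{GimaMOO26} build a bramble, that is, a family of pairwise touching connected sets,
by selecting a largest component of $T_{n} - X$ for each set $X$ of $2n-1$ vertices.
They use isoperimetry to show that these components are large and touch each other.
For even $n$, they also have to change the selection when $X$ contains a sphere of radius $n/2$.

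We select a row instead, and work in a reduced tree decomposition.
Suppose that its bags have size at most $2n-1$.
\begin{itemize}
  \setlength{\itemsep}{0pt}
  \item Every bag meets some row in at most one vertex, and we let its node point toward the rest of that row.
  Two nodes must point at each other. Their bags share at most $2n-2$ vertices, and these separate two rows.

  \item Such a separator exists only for even $n$, and it is then a sphere of radius $n/2$ (Lemma~\ref{lem:sphere}).

  \item Some bag thus consists of this sphere and one more vertex.
  For $n \ge 6$, a connected set outside the bag is adjacent to all of its vertices (Lemma~\ref{lem:ball}).
  This cannot happen in a reduced decomposition.
\end{itemize}

Several ingredients come from earlier work.
Orienting the tree is the usual way to prove the easy direction of the duality theorem of Seymour and Thomas~\cite{SeymourT93};
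see~\cite[Chapter~12]{Diestel17}.
The property of bags used in the last step is familiar from potential maximal cliques~\cite{BouchitteT01}.
Rows with one vertex missing appear in the brambles of~\cite{Wood13,KiyomiOO16,AidunDMYY20}.
The role of the spheres was discovered by Gima et al.,
who characterize them as the small separators with two large components, partly by counting disjoint paths~\cite[Lemma~5.4]{GimaMOO26}.
Our Lemma~\ref{lem:ball} is a part of their Lemma~5.3, with an explicit cycle replacing their induction.
What we add is that an arbitrary choice of one row per bag already forces the sphere,
and that reducedness then excludes it without any change of that choice.


\section{Preliminaries}
\label{sec:preliminaries}

Let $G = (V,E)$ be a graph.
A set $D \subseteq V$ is \emph{connected} if it is nonempty and induces a connected subgraph.
We write $N(D)$ for the set of vertices outside $D$ with a neighbor in $D$.
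A \emph{separation} is a partition $(A,S,B)$ of $V$, possibly with empty parts, such that no edge joins $A$ and $B$.

Consider a tree decomposition of $G$ with tree $F$.
For an edge $st$ of $F$, let $\side{s}{t}$ consist of the vertices outside $X_{s}$
that lie in a bag of the component of $F - st$ containing $t$.
We call these sets, as $t$ ranges over the neighbors of $s$, the \emph{sides at $s$}.
The following facts are standard.

\begin{lemma}
\label{lem:td}
Every reduced tree decomposition has the following properties.
\begin{enumerate}
  \setlength{\itemsep}{0pt}
  \item[(a)] For each edge $st$ of $F$, the triple $(\side{t}{s}, X_{s} \cap X_{t}, \side{s}{t})$ is a separation,
  and $X_{s} \setminus X_{t}$ is a nonempty subset of $\side{t}{s}$.
  \item[(b)] If $D$ is connected and disjoint from $X_{s}$, then $D$ lies in a side at $s$, and $X_{s} \not\subseteq N(D)$.
\end{enumerate}
\end{lemma}
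\begin{proof}
(a) Let $U_{s}$ and $U_{t}$ be the unions of the bags in the components of $F - st$ containing $s$ and $t$, respectively.
Each vertex and each edge of $G$ lies within one of these sets, and $U_{s} \cap U_{t} = X_{s} \cap X_{t}$ by the subtree condition.
So the triple equals $(U_{s} \setminus U_{t}, U_{s} \cap U_{t}, U_{t} \setminus U_{s})$ and is a separation.
The set $X_{s} \setminus X_{t}$ lies in $\side{t}{s}$ by definition and is nonempty by reducedness.

(b) The sides at $s$ cover $V \setminus X_{s}$, so $D$ meets some $\side{s}{t}$.
By (a), $D$ is contained in this side and has no neighbor in the nonempty set $X_{s} \setminus X_{t}$.
\end{proof}

The vertex set of $T_{k,n}$ is $\Z_{k} \times \Z_{n}$, and the neighbors of $(i,j)$ are $(i \pm 1, j)$ and $(i, j \pm 1)$.
\emph{Row $i$} is $\{i\} \times \Z_{n}$, \emph{column $j$} is $\Z_{k} \times \{j\}$, and a \emph{line} is a row or a column.
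For a coordinate $x$, let $\nm{x}$ be its distance from $0$ in the corresponding cycle.
In $T_{n}$, the \emph{sphere} of radius $d$ is $L_{d} = \{(i,j) \mid \nm{i} + \nm{j} = d\}$.

A vertex set \emph{holds} a line if it contains all but at most one vertex of that line.
We use two simple facts throughout.
First, in a separation $(A,S,B)$, a line held by $A$ lies in $A \cup S$, as each of its vertices has a neighbor in $A$.
Second, if a line has at most one vertex in a bag $X_{s}$, then the rest of it is connected,
and so some side at $s$ holds the line by Lemma~\ref{lem:td}(b).


\section{Small separators between two rows}
\label{sec:separators}

We begin with the way in which a separator crosses the strip between two rows.

\begin{lemma}
\label{lem:strip}
Let $(A,S,B)$ be a separation of $T_{k,n}$ such that $A$ holds row $0$ and $B$ holds row $h$, where $0 < h < k$.
Then each path $P_{j} = ((0,j), (1,j), \dots, (h,j))$ meets $S$.
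Suppose further that each $P_{j}$ meets $S$ in just one vertex $(f(j), j)$, where $0 \le f(j) \le h$.
Then $P_{j}$ lies in $A$ before this vertex and in $B$ after it, and $|f(j) - f(j')| \le \nm{j - j'}$ for all $j, j' \in \Z_{n}$.
\end{lemma}
\begin{proof}
The path $P_{j}$ starts in $A \cup S$, ends in $B \cup S$, and has no edge between $A$ and $B$.
This proves everything except the inequality, which it suffices to check for $j' = j \pm 1$.
If $f(j') \ge f(j) + 2$, then $(f(j)+1, j') \in A$ is adjacent to $(f(j)+1, j) \in B$, a contradiction.
\end{proof}

Two rows of $T_{n}$ bound two strips. Applying the lemma to both gives the main step of the proof.

\begin{lemma}
\label{lem:sphere}
Let $(A,S,B)$ be a separation of $T_{n}$ with $|S| \le 2n-2$ such that each of $A$ and $B$ holds a row.
Then $|S| = 2n-2$ and $n = 2m$ is even.
Moreover, after a translation, $S = L_{m}$ and $A = L_{0} \cup \dots \cup L_{m-1}$.
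\end{lemma}
\begin{proof}
The two rows are distinct, so we may assume that $A$ holds row $0$ and $B$ holds row $h$, where $0 < h < n$.
These rows cut every column into two paths with common ends, of lengths $h$ and $n-h$.
Each of these $2n$ paths meets $S$, by Lemma~\ref{lem:strip} and its mirror image under $i \mapsto -i$.
A vertex lies on two of the paths if it is in row $0$ or row $h$, and on one otherwise.
As each of these rows has at most one vertex in $S$, summing over the paths $P$ gives
\[
  2n \le \sum_{P} |P \cap S| \le |S| + 2 \le 2n.
\]
Hence $|S| = 2n-2$, every path meets $S$ exactly once, and both rows meet $S$.
After a translation along the rows, $S$ contains $(h,0)$ and some vertex $(0,p)$.

Let the two paths in column $j$ meet $S$ in $(f(j), j)$ and $(-g(j), j)$, where $0 \le f(j) \le h$ and $0 \le g(j) \le n-h$.
Then $f(0) = h$, $g(0) = n-h$, and $f(p) = g(p) = 0$.
By Lemma~\ref{lem:strip},
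\[
  \max\{h, n-h\} \le \nm{p} \le n/2.
\]
Thus $n = 2m$ is even and $h = p = m$.
Now $f$ and $g$ fall from $m$ to $0$ along both $m$-step routes from column $0$ to column $m$, and they fall by at most one per step.
Therefore $f(j) = g(j) = m - \nm{j}$ for all $j$, which means that $S = L_{m}$.
By Lemma~\ref{lem:strip}, $A$ consists of the vertices $(i,j)$ with $\nm{i} < m - \nm{j}$.
\end{proof}

The next lemma is the only step that fails for $n = 4$.

\begin{lemma}[cf.~{\cite[Lemma~5.3]{GimaMOO26}}]
\label{lem:ball}
Let $m \ge 3$ and let $A = L_{0} \cup \dots \cup L_{m-1}$ in $T_{2m}$.
For each $u \in A$, there is a connected set $D \subseteq A \setminus \{u\}$ with $L_{m} \cup \{u\} \subseteq N(D)$.
\end{lemma}
\begin{proof}
Let $r = m-1$, and call $(\pm r, 0)$ and $(0, \pm r)$ the \emph{tips}.
The staircase
\[
  (r-1,0),\ (r-1,1),\ (r-2,1),\ \dots,\ (1,r-1),\ (0,r-1)
\]
and its three mirror images form a cycle $Q$ through all vertices of $L_{r-1} \cup L_{r}$ other than the tips (see Figure~\ref{fig:ring}).
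Each tip has a neighbor in $L_{r-1}$, and these four neighbors are distinct as $r \ge 2$.

Let $D$ be the vertex set of the component of $A \setminus \{u\}$ that contains the connected set $Q \setminus \{u\}$.
Then $D$ misses at most one vertex of $L_{r}$: either $u$ itself, or a tip whose neighbor in $L_{r-1}$ is $u$.
Every $(i,j) \in L_{m}$ has two neighbors in $L_{r}$.
Indeed, if both coordinates are nonzero, then either can be moved toward $0$;
otherwise one coordinate equals $m$ and can be moved in either direction.
Hence $L_{m} \subseteq N(D)$.
Finally, $u \in N(D)$ because $A$ is connected.
\end{proof}

\begin{figure}[tbh]
  \centering
  \begin{tikzpicture}[scale=0.5]
    \draw[gray!40] (-4,-4) grid (4,4);
    \foreach \ang in {0,90,180,270} {
      \begin{scope}[rotate=\ang]
        \draw[line width=1.8pt] (2,0) -- (2,1) -- (1,1) -- (1,2) -- (0,2);
        \draw[line width=0.7pt] (2,0) -- (3,0);
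        \foreach \x/\y in {1/0, 2/0, 3/0, 1/1, 2/1, 1/2} {\fill (\x,\y) circle (0.17);}
        \foreach \x/\y in {4/0, 3/1, 2/2, 1/3} {\draw[fill=white] (\x,\y) circle (0.2);}
      \end{scope}
    }
    \fill (0,0) circle (0.17);
  \end{tikzpicture}
  \caption{The set $A$ (black), the sphere $L_{m}$ (white), and the cycle $Q$ (bold) for $m = 4$.
  Opposite sides of the square are identified.}
  \label{fig:ring}
\end{figure}


\section{Proof for the $n \times n$ grid}
\label{sec:square}

We can now prove Theorem~\ref{thm:square}. Let $n \ge 5$.

\begin{proof}[Proof of the lower bound]
Suppose that $T_{n}$ has a reduced tree decomposition with all bags of size at most $2n-1$.
For each node $s$, one of the $n$ rows has at most one vertex in $X_{s}$.
So $s$ can choose an edge $st$ such that $\side{s}{t}$ holds a row.
A tree has more nodes than edges, and thus some edge $st$ is chosen by both of its ends.

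Let $(A,S,B) = (\side{t}{s}, X_{s} \cap X_{t}, \side{s}{t})$. Each of $A$ and $B$ holds a row.
By Lemma~\ref{lem:td}(a), this is a separation and $|S| < |X_{s}| \le 2n-1$.
By Lemma~\ref{lem:sphere}, we have $|S| = 2n-2$ and $n = 2m$, so that $m \ge 3$,
and we may assume that $S = L_{m}$ and $A = L_{0} \cup \dots \cup L_{m-1}$.
It follows that $X_{s} = L_{m} \cup \{u\}$ for some $u \in A$.
Lemma~\ref{lem:ball} now gives a connected set $D$, disjoint from $X_{s}$, with $X_{s} \subseteq N(D)$.
This contradicts Lemma~\ref{lem:td}(b).
\end{proof}

The upper bound is known~\cite{EllisW08}. We include a construction only to keep the proof self-contained.

\begin{proof}[Proof of the upper bound]
Every vertex and every edge of $T_{n}$ lies within $U = \{(i,j) \mid \nm{i} \le \nm{j}\}$ or within its transpose,
and these two sets intersect in $Z = \{(i,j) \mid \nm{i} = \nm{j}\}$.
It suffices to decompose the subgraph induced by $U$ along a path, with bags of size at most $2n$ and first bag $Z$,
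since we can then join this decomposition to its transpose at $Z$.

Cover $Z$ by $2n-1$ tokens: one on $(0,0)$ and, for each $j \ne 0$, an upper token on $(\nm{j}, j)$ and a lower token on $(-\nm{j}, j)$.
In rounds $d = \lfloor n/2 \rfloor, \dots, 1$, move the upper tokens in row $d$ to row $d-1$ and the lower tokens in row $-d$ to row $-d+1$,
one at a time and within their columns.
For each move, add a bag consisting of the currently occupied vertices and the target of the move.
Each vertex of $U$ then occurs in a nonempty interval of bags.
For each $d \ge 0$, the vertices of $U$ with $\nm{i} = d$ are all occupied at some moment, so the edges among them are covered.
Every other edge within $U$ is traversed by a token, and so it is covered as well.
\end{proof}


\section{Proof for the $(n+1) \times n$ grid}
\label{sec:almost-square}

This section proves Theorem~\ref{thm:almost-square} and is not needed for Theorem~\ref{thm:square}.
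Let $n \ge 4$ and $m = \lfloor n/2 \rfloor$.
We use the known bound $\tw(T_{k,n}) \le 2\min\{k,n\}$ (see~\cite{KiyomiOO16,AidunDMYY20}), so only the lower bound remains.

Call a vertex set \emph{heavy} if it contains a whole row or holds two rows.
The following fact also underlies the bramble of Aidun et al.~\cite{AidunDMYY20} for $T_{n+1,n}$.

\begin{lemma}
\label{lem:heavy}
If $(A,S,B)$ is a separation of $T_{n+1,n}$ and $A$ holds a column, then $B$ is not heavy.
\end{lemma}
\begin{proof}
Every row held by $B$ crosses this column in a vertex of $S$, and the column has at most one such vertex.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:almost-square}]
Suppose that $T_{n+1,n}$ has a reduced tree decomposition with all bags of size at most $2n$.
Each node $s$ chooses, if possible, an edge $st$ such that $\side{s}{t}$ is heavy or holds a column.
Otherwise, it chooses one such that $\side{s}{t}$ holds a row, which it can do as there are $n+1$ rows.
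Let $st$ be chosen by both ends, and let $(A,S,B) = (\side{t}{s}, X_{s} \cap X_{t}, \side{s}{t})$.

Since $|S| \le 2n-1$, some column has at most one vertex in $S$. By symmetry, assume that $A$ holds it.
Also, either some row avoids $S$ or three rows have one vertex each in $S$, so $A$ or $B$ is heavy.
By Lemma~\ref{lem:heavy}, $B$ is not heavy. Hence $A$ is heavy, and by the same lemma $B$ holds no column.
The choice made by $s$ now shows that $B$ holds a row and that no side at $s$ is heavy or holds a column.
Consequently,
\begin{equation}
\label{eq:bag}
  \text{$X_{s}$ has at least two vertices in each column and at least three in any two consecutive rows.}
\end{equation}
To see the second part, suppose that two consecutive rows have at most two vertices in $X_{s}$ in total.
Then either one of them avoids $X_{s}$, or each has one vertex in $X_{s}$ and their remaining vertices form a connected set.
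In both cases, some side at $s$ is heavy.

Translate so that $A$ holds column $0$ and $B$ holds row $0$.
Then $(0,0)$ is the unique vertex of $S$ in each of these lines.
Since $A$ is heavy, it holds rows $h$ and $h'$ with $1 \le h \le h' \le n$, where $h = h'$ only if this row lies in $A$.
In each column, take the path through rows $0, 1, \dots, h$ and the path through rows $0, n, n-1, \dots, h'$.
By Lemma~\ref{lem:strip} with $A$ and $B$ exchanged, all these $2n$ paths meet $S$.
No vertex of $S$ other than $(0,0)$ lies on two of them.
Hence $|S| = 2n-1$, the paths cover $S$, and each meets $S$ exactly once.
By Lemma~\ref{lem:strip} again,
\[
  S = \{(f(j), j),\ (-g(j), j) \mid j \in \Z_{n}\}, \qquad 0 \le f(j), g(j) \le \nm{j} \le m,
\]
where $f$ and $g$ change by at most one between consecutive columns.
Moreover, $X_{s} = S \cup \{u\}$ for some vertex $u$, and $u$ is in column $0$ by~\eqref{eq:bag}.

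Rows $m$ and $m+1$ can meet $S$ only in the two vertices $(\pm m, m)$ if $n$ is even, and only in the two vertices $(m, \pm m)$ if $n$ is odd.
By~\eqref{eq:bag}, both vertices belong to $S$ and $u$ lies in one of these rows.
The mirror statement holds for rows $-m$ and $-m-1$.
Thus $f(\pm m) = g(\pm m) = m$, which forces $f(j) = g(j) = \nm{j}$ for all $j$.
We also get $u = (m+1, 0)$, after reflecting by $i \mapsto -i$ if necessary when $n$ is even.
Therefore,
\[
  X_{s} = \{(i,j) \mid \nm{i} = \nm{j}\} \cup \{(m+1, 0)\}.
\]

Let $D = \{(i,j) \mid \nm{i} > \nm{j} \ge 1\} \cup \{(1,0), \dots, (m,0)\}$, a set disjoint from $X_{s}$.
Each column $j$ with $\nm{j} < m$ meets $D$ in a path containing $(m,j)$, and these paths are joined along row $m$.
The only other vertices of $D$ are $(m+1, \pm m)$ for odd $n$, and their neighbors $(m+1, \pm(m-1))$ belong to $D$ as $m \ge 2$.
So $D$ is connected.
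A vertex $(i,j) \in X_{s}$ has a neighbor in $D$ within its column if $\nm{j} < m$, and within its row if $\nm{j} = m$, again as $m \ge 2$.
This contradicts Lemma~\ref{lem:td}(b).
\end{proof}


\section{Concluding remarks}
\label{sec:conclusion}

We have determined $\tw(T_{n})$ and $\tw(T_{n+1,n})$ by examining a single edge of a reduced tree decomposition.
Together with~\cite{KiyomiOO16,AidunDMYY20}, this gives the treewidth of every toroidal grid.

The proof also explains the known small values~\cite{KiyomiOO16}.
For $n = 3$, Lemma~\ref{lem:sphere} already gives the contradiction, and so $\tw(T_{3}) = 5$.
For $n = 4$, the argument still produces a bag of size $7$, but the set $A$ in Lemma~\ref{lem:ball} is a star and falls apart when its center is deleted.
Accordingly, the bags $L_{2} \cup \{(0,0)\}$ and $L_{2} \cup \{(2,2)\}$, with the closed neighborhoods of the other eight vertices attached as leaves,
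form a tree decomposition of width~$6$.

As we construct no bramble, our proof does not answer the question of Gima et al.~\cite{GimaMOO26}
whether $T_{n}$ has a bramble of maximum order with polynomially many elements.

\end{document}
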